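\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\G{{\mathbb G}}
\def\M{{\mathcal M}}
\def\A{{\mathcal A}}
\def\Q{{\mathcal Q}}
\def\F{{\mathcal F}}
\def\E{{\mathsf E}}
\def\lc{\lesssim}
\def\lam{\lambda}
\def\vphi{\varphi}
\def\Om{\Omega}
\def\om{\omega}
\def\eps{\varepsilon}
\def\inn#1#2{\langle#1,#2\rangle}

\begin{document}

\title[Transference for rough singular integrals]{A transference principle for weak type $(1,1)$ bounds of noncommutative rough singular integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an $L_2$-bounded singular integral with a rough kernel is of weak type $(1,1)$ on operator-valued functions as soon as it satisfies a decay estimate on scalar atoms, of the kind that the classical proofs supply. We deduce noncommutative versions of Tao's theorem for $L\log L$ kernels on homogeneous groups and of the Ding--Lai theorem for rough nonconvolution kernels. An example shows that the scalar weak type inequality itself does not transfer.
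\end{abstract}

\maketitle

\section{Introduction}

The endpoint theory of singular integrals on operator-valued functions goes back to Mei's maximal inequality \cite{Mei07} and to Parcet's weak type $(1,1)$ theorem for Lipschitz kernels \cite{Par09}. The regularity assumption was lowered to an $L_2$ form of H\"ormander's condition in \cite{CCP22,HLX23}, and for convolution kernels to H\"ormander's condition itself in \cite{HWWXb}.

Kernels without regularity need other ideas, even for scalar functions. After the work of Christ, Rubio de Francia and Hofmann \cite{Chr88,CR88,Hof88}, Seeger \cite{See96} proved that convolution with $\Om(x)/|x|^d$ is of weak type $(1,1)$ for $\Om\in L\log L$ of mean zero. Tao \cite{Tao99} extended this to homogeneous groups, and Ding and Lai \cite{DL19} to nonconvolution kernels. The program of carrying such results over to operator-valued functions is due to Lai. He treated rough maximal averages for $\Om\in L(\log L)^2$ in \cite{Lai24} and singular integrals for $\Om\in L(\log L)^{5/2}$ in \cite{Lai26a}. The condition $L\log L$ was then reached by Hong, Wang, Wang and Xu \cite{HWWXa} and by Cao, Li and Wu \cite{CLW26}. See also \cite{CL26} for maximal truncations and \cite{Lai26b} for Bochner--Riesz means.

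These papers deal with Euclidean convolution operators, and they rework the classical argument with operator coefficients. We show that this is unnecessary: the noncommutative theorem follows from the scalar estimate, however the latter was proved.

Let $(X,\rho,\mu)$ be a quasi-metric measure space whose balls are open and satisfy $\mu(B(x,r))\approx r^D$ for all $x\in X$ and $r>0$. Let $\Q_k$ be the dyadic cubes of size $2^{-k}$ (see Section \ref{s:pre}), and write $k(Q)=k$ for $Q\in\Q_k$. Let $\M$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$, and equip $\A=L_\infty(X)\bar\otimes\M$ with the trace $\vphi=\int\tau\,d\mu$. We consider scalar kernels
\begin{equation}\label{e:ker}
K=\sum_{i\in\Z}K_i,\qquad K_i(x,y)=0\ \text{ unless }\ c\,2^{-i}\le\rho(x,y)\le2^{-i},
\end{equation}
where $c>0$ is fixed, and denote by $T_i$ the integral operator with kernel $K_i$. An operator $T$ on $L_2(X)$ \emph{has kernel} $K$ if, for bounded $h$ with bounded support, $Th(x)=\int K(x,y)h(y)d\mu(y)$ for almost every $x$ at positive distance from that support.

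An \emph{atom} on a cube $Q$ is a scalar function $b_Q$ supported in $Q$ with $\int b_Q\,d\mu=0$ and $\int|b_Q|\,d\mu\le\mu(Q)$. For an integer $s\ge1$, let $\om_s(K)$ be the least constant such that
\begin{equation}\label{e:test}
\Big\|\sum_{Q\in\F}T_{k(Q)-s}\,b_Q\Big\|_{L_1(X)}\le\om_s(K)\,\mu(R)
\end{equation}
for every cube $R$, every finite family $\F$ of disjoint cubes $Q\subset R$ with $k(Q)\ge k(R)+s$, and all atoms $b_Q$. If $|K_i|\le M2^{iD}$, then trivially $\om_s(K)\lc M$. The arguments of Seeger and Tao give exponential decay in $s$.

We say that $T$ is of \emph{noncommutative weak type $(1,1)$} with constant $C$ if, for every $\M$,
$$
\lam\,\vphi\big(\chi_{(\lam,\infty)}(|Tf|)\big)\le C\|f\|_{L_1(\A)},\qquad f\in L_1(\A),\ \lam>0.
$$
A family $\{T_i\}$ is of \emph{noncommutative maximal weak type $(1,1)$} with constant $C$ if, for all $\M$, $f$ and $\lam$, there is a projection $e\in\A$ with $\lam\vphi(1-e)\le C\|f\|_{L_1(\A)}$ and $\|e(T_if)e\|_\A\le\lam$ for all $i$. Here is our main result.

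\begin{theorem}\label{t:main}
Let $K$ be as in \eqref{e:ker}. Suppose that $|K_i|\le M2^{iD}$ for all $i$, and that $\om_s(K)\le Ms^{-\gamma}$ for some $\gamma>10$ and all $s\ge1$.
\begin{enumerate}[\rm(i)]
\item Every bounded operator $T$ on $L_2(X)$ with kernel $K$ is of noncommutative weak type $(1,1)$, with constant $\lc M+\|T\|$.
\item The family $\{T_i\}$ is of noncommutative maximal weak type $(1,1)$, with constant $\lc M$.
\end{enumerate}
\end{theorem}

The hypotheses involve scalar functions only. We prove a more general version, Theorem \ref{t:gen}, which allows unbounded kernels, and we give two applications of it.

Let $\G$ be a homogeneous group of homogeneous dimension $D$, with a symmetric homogeneous norm $|\cdot|$, unit sphere $\Sigma$ and polar measure $\sigma$. For $\Om$ homogeneous of degree zero, put
$$
T_\Om f(x)=\mathrm{p.v.}\int_\G f(xy^{-1})\frac{\Om(y)}{|y|^D}\,dy,\qquad
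M_rf(x)=\frac1{r^D}\int_{|y|<r}f(xy^{-1})\,\Om(y)\,dy .
$$

\begin{theorem}\label{t:group}
Let $\G$ be any homogeneous group and let $\Om\in L\log L(\Sigma)$. Then $\{M_r\}_{r>0}$ is of noncommutative maximal weak type $(1,1)$. If $\int_\Sigma\Om\,d\sigma=0$, then $T_\Om$ is of noncommutative weak type $(1,1)$.
\end{theorem}

Call $A$ a \emph{standard kernel} on $\R^d$ if, for some $0<\delta\le1$,
$$
|A(x,y)|\lc\frac1{|x-y|^d},\qquad
|A(x,y)-A(x',y')|\lc\frac{(|x-x'|+|y-y'|)^\delta}{|x-y|^{d+\delta}},
$$
the second bound being required when $|x-x'|+|y-y'|\le|x-y|/2$.

\begin{theorem}\label{t:var}
Let $d\ge2$, let $\Om\in L\log L(\mathbf S^{d-1})$ be homogeneous of degree zero, and let $A$ be a standard kernel. Every bounded operator on $L_2(\R^d)$ with kernel $\Om(x-y)A(x,y)$ is of noncommutative weak type $(1,1)$.
\end{theorem}

\begin{remark}
For $A(x,y)=|x-y|^{-d}$, Theorem \ref{t:var} is the $L\log L$ theorem of \cite{HWWXa,CLW26}, which contains the main result of \cite{Lai26a}. To our knowledge, the nonabelian case of Theorem \ref{t:group} and the nonconvolution case of Theorem \ref{t:var} are new. The latter covers the rough Calder\'on commutator, with kernel
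$$
\Om(x-y)\,\frac{a(x)-a(y)}{|x-y|^{d+1}},\qquad a\ \text{Lipschitz},
$$
which is bounded on $L_2$ when the first moments of $\Om$ vanish \cite{Cal65}. We have not optimized the exponent $10$, and we do not treat maximal truncations.
\end{remark}

One may ask whether \eqref{e:test} can be replaced by the scalar weak type inequality. It cannot.

\begin{theorem}\label{t:counter}
There is an integral operator on $\R$, with kernel bounded by $2/|x-y|$, which is bounded on $L_2(\R)$ and of weak type $(1,1)$, but is not of noncommutative weak type $(1,1)$. The inequality fails for $\M=B(\ell_2)$.
\end{theorem}

A positive operator-valued function with bounded averages behaves like a family of incompatible quantum measurements, and it need not be an average of scalar configurations. Theorem \ref{t:counter} rests on this. Its proof adapts the Khot--Vishnoi game \cite{KV15} and the entangled strategy used in \cite{BRSW12}; see also \cite{PY15}.

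Our way around this obstruction is to expand the square of an $L_2$ norm and to treat the two factors differently. Of the factor at the coarser scale we use only the size of its kernel. The finer factor, integrated against that kernel, is a single element of $\M$, so it can be estimated on a pair of vectors. There it becomes a sum of scalar atoms, and \eqref{e:test} applies. The price is a root of $\om_s$. The off-diagonal bad functions have the right packing property on one side only, and a second stopping argument repairs the other side.

We borrow the Calder\'on--Zygmund decomposition from \cite{CCP22}, and its expansion in two stopping scales from \cite{Par09}. The grouping of this expansion into blocks, and the $L_1$ bound for a block (Lemma \ref{l:block}), come from \cite{HWWXa}.

\subsection*{Outline of the paper}
Section \ref{s:pre} fixes notation. In Section \ref{s:main} we reduce Theorem \ref{t:main} to Proposition \ref{p:key}, which is proved in Section \ref{s:key}. Section \ref{s:app} contains the applications and Section \ref{s:counter} the counterexample.

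\section{Preliminaries}\label{s:pre}

\subsection{Basic notation}
We write $A\lc B$ for $A\le CB$. The constant $C$ may depend on the space $X$, on its cubes and on fixed parameters such as $c$ and $\gamma$, but never on $\M$. The indicator of a set $E$ is $\chi_E$.

\subsection{Noncommutative $L_p$-spaces}
We refer to \cite{PX03} for these spaces. We put $|x|=(x^*x)^{1/2}$, write $\|\cdot\|_p$ for the norm of $L_p(\A)$, and abbreviate $\vphi(\chi_{(t,\infty)}(|x|))$ to $\vphi(|x|>t)$. For $t,t'\ge0$ and a projection $e$,
\begin{equation}\label{e:dist}
\begin{gathered}
\vphi(|x+y|>t+t')\le\vphi(|x|>t)+\vphi(|y|>t'),\\
\vphi(|x-exe|>0)\le2\vphi(1-e).
\end{gathered}
\end{equation}
Also $\vphi(1-\bigwedge_me_m)\le\sum_m\vphi(1-e_m)$ for projections $e_m$. Since $L_2(\M)$ is a Hilbert space, a bounded operator on $L_2(X)$ acts on $L_2(\A)$ with the same norm.

\subsection{Dyadic cubes and conditional expectations}
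By \cite{Chr90} there are nested partitions $\Q_k$, $k\in\Z$, of $X$ up to a null set, such that each $Q\in\Q_k$ has diameter at most $2^{-k}$ and contains a ball of radius $\approx2^{-k}$. To obtain the ratio $1/2$, one repeats each generation of Christ's system a fixed number of times. A cube is always considered together with its generation.

For $Q\in\Q_k$, fix a ball $Q^*$ of radius $\approx2^{-k}$ containing every point within distance $2^{-k}$ of $Q$. For cubes of the same generation, write $R\sim R'$ if $R^*\cap R'^*\ne\emptyset$. Each $R$ has boundedly many such neighbours $R'$.

Let $\E_k$ be the conditional expectation onto the algebra $\A_k$ of functions constant on the cubes of $\Q_k$, and put $f_k=\E_kf$. If $f\ge0$, then $f_k\lc f_{k-1}$. A \emph{step function} is a finite sum $\sum\chi_Q\otimes x_Q$ in which each $x_Q\in\M$ has support of finite trace. Step functions are dense in $L_1(\A)$.

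The next construction is that of \cite[Lemma 4.2]{Par09}.

\begin{lemma}\label{l:dilate}
Let $r_k\in\A_k$ be decreasing projections, equal to $1$ for small $k$. Write $r_{k-1}-r_k=\sum_{Q\in\Q_k}\pi_Q\chi_Q$, and suppose that only finitely many $\pi_Q$ are nonzero. Put $e=1-\bigvee_Q\pi_Q\chi_{Q^*}$. Then:
\begin{enumerate}[\rm(i)]
\item $\vphi(1-e)\lc\sum_k\vphi(r_{k-1}-r_k)$;
\item $\pi_Qe(x)=0$ for $x\in Q^*$;
\item $r_i(y)e(x)=e(x)$ whenever $\rho(x,y)\le2^{-i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $\mu(Q^*)\lc\mu(Q)$, and (ii) is the definition. For (iii), $1-r_i(y)$ is the sum of the $\pi_Q$ with $y\in Q$ and $k(Q)\le i$, and $x\in Q^*$ for each of these cubes.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:main}

We prove the following statement. Below, $G_i^n$ and $H_i^n$ denote both kernels and their integral operators.

\begin{theorem}\label{t:gen}
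Let $K$ be as in \eqref{e:ker}. Suppose that for each $n\ge0$ we have $K_i=G_i^n+H_i^n$, where both terms satisfy the support condition in \eqref{e:ker},
$$
|G_i^n|\le M_n2^{iD},\qquad \sup_y\int|H_i^n(x,y)|\,d\mu(x)\le\eps_n,
$$
and $G^n=\sum_iG^n_i$ satisfies $\om_s(G^n)\le\delta_n$ for $2^n\le s\le2^{n+1}$. Assume that
$$
\kappa:=M_0+\sum_{n\ge0}\Big(2^n\eps_n+2^{5n/2}(M_n^3\delta_n)^{1/4}\Big)<\infty.
$$
\begin{enumerate}[\rm(i)]
\item Every bounded operator $T$ on $L_2(X)$ with kernel $K$ is of noncommutative weak type $(1,1)$, with constant $\lc\kappa+\|T\|$.
\item If $\kappa'=\sup_{i,x}\int|K_i(x,y)|\,d\mu(y)$ is finite, then $\{T_i\}$ is of noncommutative maximal weak type $(1,1)$, with constant $\lc\kappa+\kappa'$.
\end{enumerate}
\end{theorem}

Theorem \ref{t:main} is the case $H_i^n=0$, $M_n=M$, $\delta_n=M2^{-\gamma n}$.

\subsection{Noncommutative Calder\'on--Zygmund decomposition}
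It suffices to treat positive step functions. For (i) this follows by linearity and density. For (ii), expand a general $f$ as a series of step functions with $L_1$ norms $\lc4^{-m}\|f\|_1$, use the level $2^{-m}\lam$ for the $m$-th term, and intersect the resulting projections. This is legitimate because each $T_i$ is bounded on $L_1(\A)$.

Fix $\lam>0$ and a positive step function $f\in\A_N$. Choose $k_0$ so that $f_k\le\lam$ for $k\le k_0$. Cuculescu's projections \cite{Cuc71} are given by $q_k=1$ for $k\le k_0$ and
$$
p_k=\chi_{(\lam,\infty)}(q_{k-1}f_kq_{k-1}),\qquad q_k=q_{k-1}-p_k .
$$
They belong to $\A_k$. The $p_k$ are mutually orthogonal step functions and vanish unless $k_0<k\le N$. From the definition and from $f_k\lc f_{k-1}$ we get
\begin{equation}\label{e:cuc}
q_kf_kq_k\le\lam,\qquad q_{k-1}f_kq_{k-1}\lc\lam,\qquad p_kf_kq_k=0,\qquad \lam p_k\le p_kf_kp_k .
\end{equation}
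In particular $\lam\vphi(p_k)\le\vphi(p_kf)$. Following \cite{CCP22}, write $f=g+b$, where
\begin{gather*}
g=q_Nfq_N+\sum_kp_kf_kp_k,\qquad b=\sum_kb_k,\\
b_k=q_{k-1}fq_{k-1}-q_kfq_k-p_kf_kp_k=p_kfq_{k-1}+q_kfp_k-p_kf_kp_k .
\end{gather*}
Let $\zeta$ be the projection given by Lemma \ref{l:dilate} for the sequence $\{q_k\}$. Then $\lam\vphi(1-\zeta)\lc\|f\|_1$.

\subsection{Estimates for the good function}
By \eqref{e:cuc}, $0\le g\lc\lam$. Also $\vphi(g)=\vphi(f)$. Hence, in cases (i) and (ii) respectively,
\begin{equation}\label{e:good}
\|Tg\|_2^2\lc\|T\|^2\lam\|f\|_1,\qquad \sup_i\|T_ig\|_\infty\lc\kappa'\lam .
\end{equation}

\subsection{Estimates for the bad functions}
Let $Q\in\Q_k$, and let $p_Q$ be the value of $p_k$ on $Q$. Each term of $b_k\chi_Q$ has the constant factor $p_Q$ on the left or on the right. So $\zeta\,T(b_k\chi_Q)\,\zeta$ and all the $\zeta\,T_i(b_k\chi_Q)\,\zeta$ vanish on $Q^*$. Off $Q^*$ we have $T(b_k\chi_Q)=\sum_iT_i(b_k\chi_Q)$, and the terms with $i\ge k$ vanish. Therefore
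\begin{equation}\label{e:loc}
\zeta(Tb)\zeta=\sum_i\zeta(T_ib)\zeta,\qquad
\zeta(T_ib)\zeta=\zeta\,T_i\Big(\sum_{k>i}b_k\Big)\zeta .
\end{equation}

For $k\ge i$ put $P_{i,k}=q_i-q_k$ and
$$
Z_{i,k}=P_{i,k}fP_{i,k}+P_{i,k}f_kq_k+q_kf_kP_{i,k}-\sum_{i<l\le k}p_lf_lp_l .
$$
If $k\ge N$, then $f_k=f$ and $q_k=q_N$, so that $Z_{i,k}=\sum_{l>i}b_l$. We also note that
\begin{equation}\label{e:overlap}
\sum_iP_{i,i+s}=s\sum_lp_l\le s .
\end{equation}

\begin{lemma}[{\cite[Section 2]{HWWXa}}]\label{l:block}
For $s\ge1$ we have $\sum_i\|Z_{i,i+s}\|_1\le4s\|f\|_1$.
\end{lemma}

\begin{proof}
Write $P=P_{i,k}$. The first and last terms of $Z_{i,k}$ each have $L_1$ norm $\vphi(Pf)$. By H\"older's inequality and \eqref{e:cuc},
$$
\|Pf_kq_k\|_1\le\|P\|_2\,\|Pf_k^{1/2}\|_2\,\|f_k^{1/2}q_k\|_\infty
\le\big(\lam\,\vphi(P)\,\vphi(Pf)\big)^{1/2}\le\vphi(Pf).
$$
Thus $\|Z_{i,k}\|_1\le4\vphi(Pf)$, and we sum using \eqref{e:overlap}.
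\end{proof}

Define
\begin{align*}
L_i&=T_iZ_{i,i+1}+\sum_{n\ge0}H_i^n\big(Z_{i,i+2^{n+1}}-Z_{i,i+2^n}\big),\\
F_{s,i}&=G_i^n\big(Z_{i,i+s+1}-Z_{i,i+s}\big)\qquad(2^n\le s<2^{n+1}).
\end{align*}
By telescoping and Lemma \ref{l:block},
\begin{equation}\label{e:split}
T_i\Big(\sum_{k>i}b_k\Big)=L_i+\sum_{s\ge1}F_{s,i},\qquad \sum_i\|L_i\|_1\lc\kappa\|f\|_1 .
\end{equation}
For fixed $i$ these sums are finite, and for fixed $s$ only finitely many $F_{s,i}$ are nonzero. All the $Z_{i,k}$ are supported in one bounded set, and they vanish for $i\ge N$. So, by \eqref{e:ker}, only finitely many $i$ contribute on any bounded set, and the sums may be rearranged freely.

The terms $F_{s,i}$ are controlled by the following proposition, whose proof is postponed to Section \ref{s:key}.

\begin{proposition}\label{p:key}
Let $\{S_i\}$ be integral operators whose kernels $k_i$ are supported as in \eqref{e:ker} and satisfy $|k_i|\le M2^{iD}$. Fix $s\ge1$, and let $\om$ be the constant in \eqref{e:test} for this family. Let $u_i,v_i$ be step functions, only finitely many of them nonzero, such that
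$$
\sum_i\E_{i+s}|u_i|^2\le a,\qquad\sum_i\|u_i\|_2^2\le\sigma,\qquad\sum_i\|v_i\|_2^2\le\sigma
$$
for some numbers $a,\sigma$. Put $w_i=u_i^*v_i-\E_{i+s}(u_i^*v_i)$. Then for each $\Lambda>0$ there is a projection $e$ with $\vphi(1-e)\lc\sigma/\Lambda$ such that, for all choices of signs,
$$
\Big\|\Big(\sum_i\pm S_iw_i\Big)e\Big\|_2^2\lc(M^3\om\,a\Lambda)^{1/2}\,\sigma .
$$
\end{proposition}

Fix $s$ with $2^n\le s<2^{n+1}$. Write $k=i+s$, $P=P_{i,k}$ and $p=p_{k+1}$. Using $pf_{k+1}q_{k+1}=0$ and $q_{k+1}=q_k-p$, we find
\begin{equation}\label{e:incr}
\begin{split}
Z_{i,k+1}-Z_{i,k}={}&p(f-f_{k+1})(P+p)+P(f-f_{k+1})p\\
&+P(f_{k+1}-f_k)q_k+q_k(f_{k+1}-f_k)P .
\end{split}
\end{equation}
The first term and the adjoint of the second have the form $w_i$, with $s+1$ in place of $s$ and
$$
u_i=f^{1/2}p,\qquad v_i=f^{1/2}(P+p)\quad\text{or}\quad v_i=f^{1/2}P .
$$
Here $\E_{k+1}|u_i|^2\lc\lam p_{k+1}$, and $\|u_i\|_2^2$ and $\|v_i\|_2^2$ are at most $\vphi(P_{i,k+1}f)$. The third term, which is the adjoint of the fourth, has the form $w_i$ with
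$$
u_i=\lam^{1/2}P,\qquad v_i=\lam^{-1/2}Pf_{k+1}q_k .
$$
Here $\E_k|u_i|^2=\lam P$ and $\|u_i\|_2^2\le\vphi(Pf)$. Moreover $\|v_i\|_2^2\lc\vphi(Pf)$, because $\|f_{k+1}^{1/2}q_k\|_\infty^2\lc\lam$. By \eqref{e:overlap}, in all cases we may take
$$
a\approx s\lam,\qquad\sigma\approx s\|f\|_1 .
$$

Apply Proposition \ref{p:key} with $\Lambda=s^3\lam$. For the two terms in which we passed to adjoints, we use the complex conjugate kernels, which have the same constants in \eqref{e:test}. Let $e_s$ be the intersection of the four projections obtained. Then $\lam\vphi(1-e_s)\lc s^{-2}\|f\|_1$, and for all signs
\begin{equation}\label{e:Fs}
\Big\|e_s\Big(\sum_i\pm F_{s,i}\Big)e_s\Big\|_2\lc s^{3/2}(M_n^3\delta_n)^{1/4}\,(\lam\|f\|_1)^{1/2}.
\end{equation}
Averaging over the signs gives the same bound for $(\sum_i\|e_sF_{s,i}e_s\|_2^2)^{1/2}$. The sum over $s\ge1$ of the right side of \eqref{e:Fs} is $\lc\kappa(\lam\|f\|_1)^{1/2}$.

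\subsection{End of the proof}
Put $\theta=\zeta\wedge\bigwedge_se_s$, so that $\lam\vphi(1-\theta)\lc\|f\|_1$.

For (i), \eqref{e:loc} and \eqref{e:split} give
$$
\theta(Tf)\theta=\theta(Tg)\theta+\sum_i\theta L_i\theta+\sum_s\theta\Big(\sum_iF_{s,i}\Big)\theta .
$$
Let $t=(\kappa+\|T\|)\lam$. We use \eqref{e:dist} and Chebyshev's inequality, with \eqref{e:good}, \eqref{e:split} and \eqref{e:Fs} for the three terms. This yields
$$
\vphi(|Tf|>3t)\lc\vphi(1-\theta)+\frac{(\|T\|^2+\kappa^2)\lam\|f\|_1}{t^2}+\frac{\kappa\|f\|_1}{t}\lc\frac{\|f\|_1}{\lam}.
$$

For (ii), write $\theta(T_if)\theta=\theta(T_ig)\theta+x_i+y_i$, where $x_i=\theta L_i\theta$ and $y_i=\sum_s\theta F_{s,i}\theta$. We have shown that $\sum_i\|x_i\|_1\lc\kappa\|f\|_1$ and $\sum_i\|y_i\|_2^2\lc\kappa^2\lam\|f\|_1$. So the projection
$$
e=\theta\wedge\bigwedge_i\Big(\chi_{[0,\kappa\lam]}(|x_i|)\wedge\chi_{[0,\kappa\lam]}(|y_i|)\Big)
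$$
satisfies $\lam\vphi(1-e)\lc\|f\|_1$. By \eqref{e:good}, $\|e(T_if)e\|_\infty\lc(\kappa+\kappa')\lam$ for all $i$. Since $\lam$ was arbitrary, Theorem \ref{t:gen} follows. \qed

\section{Proof of Proposition \ref{p:key}}\label{s:key}

We keep the notation of the proposition.

\subsection{Overlapping scalar atoms}
We first remove the disjointness assumption from \eqref{e:test}.

\begin{lemma}\label{l:scalar}
Let $\F$ be any finite family of cubes $Q\subset R$ with $k(Q)\ge k(R)+s$. Let $b_Q$ be atoms, let $c_Q\ge0$, and put $W=\sum_{Q\in\F}c_Q\chi_Q$. Then
$$
\Big\|\sum_{Q\in\F}c_Q\,S_{k(Q)-s}b_Q\Big\|_{L_1(X)}\lc\big(M\om\,\mu(R)\big)^{1/2}\|W\|_{L_2(X)} .
$$
\end{lemma}

\begin{proof}
Let $W_Q$ be the sum of the $c_{Q'}$ over all $Q'\in\F$ with $Q'\supset Q$ and $k(Q')<k(Q)$. For $t>0$, the cubes of
$$
\F_t=\{Q\in\F:\ W_Q\le t<W_Q+c_Q\}
$$
are disjoint and contained in $\{W>t\}$. The sum to be estimated equals
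$$
\int_0^\infty\sum_{Q\in\F_t}S_{k(Q)-s}b_Q\,dt .
$$
By \eqref{e:test}, the integrand has $L_1$ norm at most $\om\mu(R)$. Each $S_i$ has norm $\lc M$ on $L_1(X)$, so this norm is also $\lc M\mu(W>t)\le Mt^{-2}\|W\|_{L_2(X)}^2$. Integrating the smaller of the two bounds proves the lemma.
\end{proof}

\subsection{From scalar to operator-valued functions}
Define
\begin{equation}\label{e:energy}
\begin{gathered}
\beta_R=\int_R|v_i|^2d\mu,\qquad B_R=2^{iD}\sum_{l\ge i}\int_R|v_l|^2d\mu\qquad(R\in\Q_i),\\
\mathcal E(v)=\sum_i\ \sum_{R,R'\in\Q_i,\ R\sim R'}\tau(\beta_RB_{R'}).
\end{gathered}
\end{equation}

\begin{lemma}\label{l:square}
We have $\big\|\sum_iS_iw_i\big\|_2^2\lc(M^3\om\,a)^{1/2}\,\sigma^{1/2}\,\mathcal E(v)^{1/2}$.
\end{lemma}

\begin{proof}
For $R'\in\Q_i$ put
$$
Y_{R'}=S_i(w_i\chi_{R'})+2\sum_{l>i}S_l(w_l\chi_{R'}).
$$
This function is supported in $R'^*$. Expanding the square, we obtain
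\begin{equation}\label{e:expand}
\Big\|\sum_iS_iw_i\Big\|_2^2=\operatorname{Re}\sum_i\ \sum_{R,R'\in\Q_i,\ R\sim R'}\vphi\big((S_i(w_i\chi_R))^*\,Y_{R'}\big).
\end{equation}

Let $\M$ act on a Hilbert space $\mathcal H$, and fix $R'\in\Q_i$ and $\xi,\eta\in\mathcal H$. For $l\ge i$ and a cube $Q\in\Q_{l+s}$ inside $R'$, the scalar function $\inn{w_l\eta}{\xi}\chi_Q$ has mean zero. Since $\inn{u_l^*v_l\eta}{\xi}=\inn{v_l\eta}{u_l\xi}$, the Cauchy--Schwarz inequality shows that it is $c_Q$ times an atom, where $c_Q$ is the value on $Q$ of
$$
2\,\inn{(\E_{l+s}|u_l|^2)\xi}{\xi}^{1/2}\,\inn{(\E_{l+s}|v_l|^2)\eta}{\eta}^{1/2}.
$$
By the Cauchy--Schwarz inequality in $l$ and the hypothesis on the $u_l$, the function $W=\sum c_Q\chi_Q$ satisfies
$$
\|W\|_{L_2(X)}^2\le4a\|\xi\|^2\int_{R'}\sum_{l\ge i}\inn{(\E_{l+s}|v_l|^2)\eta}{\eta}\,d\mu
=4a\,2^{-iD}\|\xi\|^2\inn{B_{R'}\eta}{\eta}.
$$
Lemma \ref{l:scalar} therefore gives
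$$
\int_X|\inn{Y_{R'}(x)\eta}{\xi}|\,d\mu(x)\lc(M\om\,a)^{1/2}\,2^{-iD}\,\|\xi\|\,\inn{B_{R'}\eta}{\eta}^{1/2}.
$$
Now let $h$ be any scalar function with $|h|\le2M2^{iD}$. Taking the supremum over unit vectors $\xi$, we obtain the operator inequality
\begin{equation}\label{e:opineq}
\Big|\int_Xh(x)Y_{R'}(x)\,d\mu(x)\Big|^2\lc M^3\om\,a\,B_{R'} .
\end{equation}

We return to a term of \eqref{e:expand}. Let $h_y(x)$ be the result of applying $\mathrm{id}-\E_{i+s}$ to $\overline{k_i(x,y)}$ in the variable $y$, and put $\Psi(y)=\int h_yY_{R'}\,d\mu$. Then $|h_y|\le2M2^{iD}$, and Fubini's theorem gives
$$
\vphi\big((S_i(w_i\chi_R))^*Y_{R'}\big)=\int_R\tau\big(v_i(y)^*u_i(y)\Psi(y)\big)\,d\mu(y).
$$
By \eqref{e:opineq}, for each $y$,
$$
|\tau(u_i\Psi v_i^*)|^2\le\tau(|u_i|^2)\,\tau(v_i|\Psi|^2v_i^*)\lc M^3\om\,a\ \tau(|u_i|^2)\,\tau(|v_i|^2B_{R'}).
$$
Hence the term is
$$
\lc(M^3\om\,a)^{1/2}\,\|u_i\chi_R\|_2\ \tau(\beta_RB_{R'})^{1/2}.
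$$
We sum with the Cauchy--Schwarz inequality, recalling that each $R$ has boundedly many neighbours.
\end{proof}

\subsection{A second stopping argument}
The quantity $\mathcal E(v)$ is of degree four in $v$, while we control only $\sum_i\|v_i\|_2^2$. We therefore cut off the $v_i$ on the right by decreasing projections $r_i\in\A_i$.

Put $r_i=1$ before the first index with $v_i\ne0$. Suppose that $r_l$ has been defined for $l<i$. For $R\in\Q_l$, let $r_R$ be the value of $r_l$ on $R$ and put $\beta_R'=r_R\beta_Rr_R$. Set
$$
\gamma_l=2^{lD}\sum_{R\in\Q_l}\beta_R\chi_R,\qquad
\gamma_l'=2^{lD}\sum_{R,R'\in\Q_l,\ R\sim R'}\beta_R'\chi_{R'},\qquad
\Gamma_i=\sum_{l\le i}\gamma_l+\sum_{l<i}\gamma_l' .
$$
Then $\Gamma_i\in\A_i$ is a positive step function that depends only on the projections already chosen. Define
$$
r_i=r_{i-1}-\chi_{(\Lambda,\infty)}(r_{i-1}\Gamma_ir_{i-1}),
$$
so that $r_i\Gamma_ir_i\le\Lambda$. We stop at the last index $I$ with $v_I\ne0$, and put $r_i=r_I$ for $i>I$. The $\Gamma_i$ increase, and $\vphi(\gamma_l)+\vphi(\gamma_l')\lc\|v_l\|_2^2$. Hence
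$$
\Lambda\sum_i\vphi(r_{i-1}-r_i)\le\sum_i\vphi\big((r_{i-1}-r_i)\Gamma_i\big)\le\vphi(\Gamma_I)\lc\sigma .
$$
Let $e$ be the projection given by Lemma \ref{l:dilate} for $\{r_i\}$. Then $\vphi(1-e)\lc\sigma/\Lambda$, and part (iii) of that lemma gives
\begin{equation}\label{e:cut}
(S_iw_i)\,e=S_i(w_ir_i)\,e .
\end{equation}

Put $v_i'=v_ir_i$. Since $r_i\in\A_{i+s}$, we have $w_ir_i=u_i^*v_i'-\E_{i+s}(u_i^*v_i')$. Moreover $\int_R|v_i'|^2d\mu=\beta_R'$ for $R\in\Q_i$, so \eqref{e:energy} reads
$$
\mathcal E(v')=\sum_{i\le l}\vphi\big(\gamma_i'\,|v_l'|^2\big).
$$
For the terms with $i=l$, the inequality $2\tau(xy)\le\tau(x^2)+\tau(y^2)$ gives
$$
\vphi(\gamma_l'|v_l'|^2)=2^{lD}\sum_{R\sim R'}\tau(\beta_R'\beta_{R'}')\lc2^{lD}\sum_{R}\tau\big((\beta_R')^2\big)=\vphi(\gamma_l|v_l'|^2),
$$
where the cubes run over $\Q_l$. Consequently
$$
\mathcal E(v')\lc\sum_l\vphi\big(\Gamma_l|v_l'|^2\big)=\sum_l\vphi\big(r_l\Gamma_lr_l\,|v_l|^2\big)\le\Lambda\sigma .
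$$
The projection $e$ does not depend on the $u_i$. We apply Lemma \ref{l:square} to $\pm u_i$ and $v_i'$, and use \eqref{e:cut}. This proves Proposition \ref{p:key}. \qed

\section{Proofs of Theorems \ref{t:group} and \ref{t:var}}\label{s:app}

From now on the estimates are scalar. In both theorems we use $\rho(x,y)=|y^{-1}x|$ and
$$
K_i(x,y)=\Om(y^{-1}x)A_i(x,y),\qquad|A_i|\lc2^{iD},
$$
with $A_i$ supported as in \eqref{e:ker} and independent of $\Om$. We will prove that there is $\gamma>0$ such that, for every bounded $\Om$,
\begin{equation}\label{e:exp}
\om_s(K)\lc2^{-\gamma s}\|\Om\|_\infty .
\end{equation}
By the trivial bound, only large $s$ need be considered.

Granting \eqref{e:exp}, let $\Om\in L\log L$ and put $N_n=2^{\gamma2^n/8}$. Let $G_i^n$ be the part of $K_i$ where $|\Om|\le N_n$, and let $H_i^n$ be the rest. In Theorem \ref{t:gen} we may take
$$
M_n\approx N_n,\qquad\delta_n\approx N_n2^{-\gamma2^n},\qquad\eps_n\approx\int_{|\Om|>N_n}|\Om|\,d\sigma .
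$$
Then $(M_n^3\delta_n)^{1/4}\approx2^{-\gamma2^n/8}$ and $\sum_n2^n\eps_n\lc\int|\Om|\log(2+|\Om|)\,d\sigma$. Thus $\kappa<\infty$. Also $\kappa'\lc\int|\Om|\,d\sigma$, so Theorem \ref{t:gen} applies.

\subsection{Proof of Theorem \ref{t:group}}
We use two results of Tao \cite{Tao99}. The first is that $T_\Om$ is bounded on $L_2(\G)$ when $\Om\in L\log L$ has mean zero. The second is the following case of \cite[Proposition 2.1]{Tao99}. There is a smooth function $\Psi\ge0$, compactly supported in $(0,\infty)$, with $\sum_j\Psi(2^{-j}r)=1$, for which the kernels
$$
\mathcal K_j(x)=\Om(x)|x|^{-D}\Psi(2^{-j}|x|)
$$
have the property below.

\begin{lemma}[Tao]\label{l:tao}
Fix $1<p<2$ and $C_1\ge1$. There is $\eps>0$ such that the following holds whenever $\|\Om\|_\infty\le1$ and $s$ is large. Let $\{B\}$ be a finite family of disjoint balls of radii $2^{j(B)}$ with $\sum|B|\le C_1$. Let $b_B$ be smooth, supported in $C_1B$ and of mean zero, with $\|b_B\|_{L_1}\le C_1|B|$. Then there is a set $E$ such that
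$$
|E|\lc2^{-\eps s},\qquad\Big\|\sum_Bb_B*\mathcal K_{j(B)+s}\Big\|_{L_p(\G\setminus E)}\lc2^{-\eps s}.
$$
\end{lemma}

Take $K_i(x,y)=\mathcal K_{-i-m}(y^{-1}x)$, with $m$ fixed so that \eqref{e:ker} holds. To prove \eqref{e:exp}, let $\|\Om\|_\infty\le1$ and let $F$ be the sum in \eqref{e:test}. After a dilation we may assume that $k(R)=0$. Then $F$ is supported in a set of measure $\lc1$.

We first note that $\|F\|_{L_2}\lc1$. Indeed, put $i=k(Q)-s$. The function $T_ib_Q$ is $\lc2^{iD}|Q|$ and is supported in a ball of radius $\approx2^{-i}$. The cubes $Q'$ with $k(Q')\ge k(Q)$ whose terms meet this ball are disjoint and lie in a fixed dilate of it. So these terms have total $L_1$ norm $\lc2^{-iD}$. Expanding the square gives $\|F\|_{L_2}^2\lc\sum|Q|\lc1$.

Each $Q$ contains a ball $B$ of radius $2^{-k(Q)-m'}$, with $m'$ fixed, and lies in a fixed dilate of $B$. The $T_i$ are bounded on $L_1$, so we may replace the atoms by smooth approximations. Lemma \ref{l:tao}, with $s+m'-m$ in place of $s$, and H\"older's inequality give
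$$
\|F\|_{L_1}\lc\|F\|_{L_p(\G\setminus E)}+|E|^{1/2}\|F\|_{L_2}\lc2^{-\eps s/2}.
$$
This is \eqref{e:exp}. The assertion on $T_\Om$ now follows from Theorem \ref{t:gen}(i).

For the averages we may assume by linearity that $f\ge0$ and $\Om\ge0$. Then
$$
0\le M_rf\lc\sum_{i:\ c2^{-i}\le r}(2^ir)^{-D}\,T_if .
$$
The coefficients have bounded sum, so Theorem \ref{t:gen}(ii) finishes the proof. \qed

\subsection{Proof of Theorem \ref{t:var}}
Let $A_i(x,y)=A(x,y)\phi(2^i|x-y|)$, where $\phi$ is smooth and supported in $[1/4,1]$, and $\sum_i\phi(2^ir)=1$. It remains to prove \eqref{e:exp}. The argument is Seeger's \cite{See96}, as adapted to variable kernels in \cite{DL19}. We include it because it is short in the local form needed here. Let $\|\Om\|_\infty\le1$, let $R$, $\F$, $b_Q$ be as in \eqref{e:test}, and put $\eta=2^{-s/(4d+12)}$. For a cube $Q\in\F$ we write $i=k(Q)-s$.

\emph{Freezing the kernel.} Choose $y_Q\in Q$, and let $a_Q$ be a mollification of $z\mapsto A_i(y_Q+z,y_Q)$ at scale $\eta2^{-i}$. Then $a_Q$ is supported where $|z|\approx2^{-i}$, and for $y\in Q$,
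$$
|a_Q|\lc2^{id},\qquad|\nabla a_Q|\lc2^{i(d+1)}\eta^{-1},\qquad|A_i(y+z,y)-a_Q(z)|\lc2^{id}\eta^\delta .
$$
Up to an error of $L_1$ norm $\lc\eta^\delta|R|$, the sum in \eqref{e:test} is therefore $F=\sum_Q(\Om a_Q)*b_Q$. This function is supported in a set of measure $\lc|R|$.

Let $\{e_\nu\}$ be a maximal $\eta$-separated subset of $\mathbf S^{d-1}$, and partition the sphere into sets $E_\nu\subset B(e_\nu,\eta)$. Write $F=\sum_\nu F_\nu$, where $F_\nu$ is obtained by restricting $\Om$ to $E_\nu$. Let $P_\nu$ be the Fourier multiplier with symbol
$$
\pi_\nu(\xi)=\psi\big(\eta^{-1}\inn{\xi/|\xi|}{e_\nu}\big),
$$
where $\psi$ is smooth, equals $1$ on $[-2,2]$ and is supported in $[-4,4]$.

\emph{The $L_2$ part.} Let $C_i$ be a cylinder centred at $0$ with axis $e_\nu$, length $\approx2^{-i}$ and radius $\approx\eta2^{-i}$. With suitable constants, the term of $F_\nu$ coming from $Q$ is supported in $y_Q+C_i$. It is bounded by a multiple of $2^{id}|Q|$, and it has $L_1$ norm $\lc\eta^{d-1}|Q|$. The cubes $Q'$ with $k(Q')\ge k(Q)$ whose terms meet $y_Q+C_i$ lie in $y_Q+3C_i$. Their total measure is $\lc\eta^{d-1}2^{-id}$. Expanding the square gives
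$$
\|F_\nu\|_{L_2}^2\lc\eta^{2(d-1)}|R| .
$$
There are $\lc\eta^{1-d}$ indices $\nu$, and $\sum_\nu|\pi_\nu|^2\lc\eta^{2-d}$. By Plancherel's theorem,
$$
\Big\|\sum_\nu P_\nu F_\nu\Big\|_{L_2}^2\lc\eta^{2-d}\sum_\nu\|F_\nu\|_{L_2}^2\lc\eta|R| .
$$

\emph{The $L_1$ part.} For $\vartheta\in E_\nu$, let $m_{Q,\vartheta}$ be the measure $a_Q(t\vartheta)t^{d-1}dt$ on the ray through $\vartheta$. It has total variation $\lc1$. Its derivative in the direction $\vartheta$ is a measure of total variation $\lc2^i\eta^{-1}$.

Let $\sum_l\beta(2^{-l}\xi)=1$ be a Littlewood--Paley partition of unity, and let $V_l$ have Fourier transform $\beta(2^{-l}\xi)(1-\pi_\nu(\xi))$. On the support of this symbol, $|\inn\xi\vartheta|\ge\eta|\xi|$. Estimating derivatives of the symbols up to order $d+1$, we get
$$
\|\nabla V_l\|_{L_1}\lc2^l\eta^{-d-1},\qquad V_l=\partial_\vartheta V_l'\quad\text{with}\quad\|V_l'\|_{L_1}\lc2^{-l}\eta^{-d-2}.
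$$
We combine the first bound with the cancellation of $b_Q$, and the second with the derivative of $m_{Q,\vartheta}$. This gives
$$
\|V_l*m_{Q,\vartheta}*b_Q\|_{L_1}\lc\eta^{-d-3}\min\{2^{l-i-s},2^{i-l}\}\,|Q| .
$$
The sum over $l$ is $\lc\eta^{-d-3}2^{-s/2}|Q|=2^{-s/4}|Q|$. Integrating over $\vartheta\in E_\nu$ and summing over $\nu$ and $Q$, we obtain
$$
\sum_\nu\|(\mathrm{id}-P_\nu)F_\nu\|_{L_1}\lc2^{-s/4}|R| .
$$

Finally, we apply the Cauchy--Schwarz inequality to the $L_2$ part on the support of $F$. The result is $\om_s(K)\lc\eta^\delta+\eta^{1/2}+2^{-s/4}$, which proves \eqref{e:exp}. \qed

\section{Proof of Theorem \ref{t:counter}}\label{s:counter}

\subsection{The construction}
Let $n=4^m$ with $m\ge1$, and put $N=n^{3/2}$. Let $G=\{-1,1\}^n$, and let $H$ be the subgroup formed by the rows of the $n\times n$ Walsh matrix. Every coset of $H$ is an orthogonal basis of $\R^n$. Hence the average of the matrices $yy^t$ over any coset is the identity.

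We read the binary digits of $x\in[0,1)$ in consecutive blocks, as independent uniform variables
$$
c_1,\dots,c_N\in G/H,\quad h_1,\dots,h_N\in H,\quad u,v\in\{1,\dots,n\},\quad r_1,\dots,r_N\in\{-1,1\},
$$
in this order. Fix a representative of each coset, and let $y_i\in G$ be the product of $h_i$ with the representative of $c_i$. Let $\mathbb E_i$ be the conditional expectation given $c_1,\dots,c_i$. Its atoms are the dyadic intervals of length $|G/H|^{-i}$.

For $j\ne l$ put $w_i^{j,l}=y_i(j)y_i(l)$, and put $w_i^{j,j}=0$. Define
$$
U_if(x)=\mathbb E_{i-1}\big(w_i^{j,l}f\big)(x)\Big|_{(j,l)=(u(x),v(x))},\qquad Uf=\sum_{i=1}^Nr_i\,U_if .
$$
The kernel of $U_i$ at $(x,x')$ is bounded by $|G/H|^{i-1}$. It vanishes unless $x$ and $x'$ lie in the same atom of $\mathbb E_{i-1}$. Summing a geometric series, we see that the kernel of $U$ is bounded by $2/|x-x'|$.

\subsection{The scalar bounds}
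Bonami's inequality \cite{Bon70} says that $\|P\|_{L_4(G)}\le3\|P\|_{L_2(G)}$ for polynomials $P$ of degree two. Given a scalar $f$, let $g$ be its conditional expectation given $c_1,\dots,c_{i-1}$ and $y_i$, regarded as a function of $y_i\in G$. The dual form of Bonami's inequality gives
\begin{equation}\label{e:bonami}
\|U_if\|_{L_2}^2\le18\,n^{-2}\,\mathbb E\|g\|_{L_{4/3}(G)}^2 ,
\end{equation}
where $\mathbb E$ averages over $c_1,\dots,c_{i-1}$. The functions $U_if$ do not depend on the signs $r_l$. So the terms $r_iU_if_i$ are orthogonal for any functions $f_i$. In particular $\|U\|_{L_2\to L_2}^2\le18Nn^{-2}\le18$.

Now let $f\ge0$ and $\lam>0$. Let $\nu$ be the first $i\in\{0,\dots,N\}$ with $\mathbb E_if>\lam$, and put $\nu=\infty$ if there is none. Then $|\{\nu<\infty\}|\le\|f\|_{L_1}/\lam$. We split
$$
U_if=U_i(f\chi_{\{\nu<i\}})+U_i(f\chi_{\{\nu=i\}})+U_i(f\chi_{\{\nu>i\}}).
$$
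The first term is supported in $\{\nu<\infty\}$. The $L_1$ norms of the second terms add up to at most $\|f\|_{L_1}$.

For the third term, the function $g\ge0$ in \eqref{e:bonami} has average at most $\lam$ on every coset. Thus $g\le n\lam$ and $\|g\|_{L_1(G)}\le\lam$, whence
$$
\|g\|_{L_{4/3}(G)}^2\le\|g\|_{L_\infty(G)}^{1/2}\|g\|_{L_1(G)}^{3/2}\le n^{1/2}\lam\,\|g\|_{L_1(G)} .
$$
By orthogonality and the choice of $N$,
$$
\Big\|\sum_ir_iU_i(f\chi_{\{\nu>i\}})\Big\|_{L_2}^2\le18\lam\|f\|_{L_1}.
$$
Therefore $|\{|Uf|>2\lam\}|\le20\|f\|_{L_1}/\lam$, uniformly in $m$.

\subsection{The operator-valued lower bound}
Let $\M=M_n^{\otimes N}$ with its normalized trace, and put
$$
f=y_1y_1^t\otimes\dots\otimes y_Ny_N^t .
$$
Then $f\ge0$ and $\|f\|_1=1$. Given $c_1,\dots,c_{i-1}$, the variables $y_l$ are independent, and each is uniform on a coset or on $G$. So every factor $y_ly_l^t$ has conditional mean equal to the identity. For $j\ne l$, the conditional mean of $w_i^{j,l}y_iy_i^t$ is $e_{jl}+e_{lj}$. Hence, on the set $\{u\ne v\}$,
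$$
Uf=\sum_{i=1}^Nr_i\ 1\otimes\dots\otimes(e_{uv}+e_{vu})\otimes\dots\otimes1,
$$
where the matrix stands in the $i$-th place.

For fixed $u\ne v$ the summands commute. With respect to the trace and the signs $r_i$, they are independent symmetric variables with values in $\{0,\pm1\}$, and each is nonzero with probability $2/n$. Their sum has second moment $2\sqrt n$ and fourth moment at most $4(2\sqrt n)^2$. The Paley--Zygmund inequality gives
$$
\vphi\big(|Uf|>n^{1/4}\big)\ge\frac1{16}\Big(1-\frac1n\Big)\ge\frac1{32}.
$$
So the noncommutative weak type constant of $U$ is at least $n^{1/4}/32$. Rescaling the trace does not change this constant, so the same bound holds for $\M=B(\ell_2)$.

Finally, let $T$ act on $[m,m+1)$ as the translate of the operator $U$ with $n=4^m$, for each $m\ge1$, and as zero elsewhere. The kernel bound and the scalar bounds pass to this direct sum, while the noncommutative weak type inequality fails. \qed

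\end{document}
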